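\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tx}{\widetilde{x}}
\begin{document}

\title{Poisson nilpotent algebras and their quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Poisson CGL extension (Poisson nilpotent algebra) in characteristic zero is the semiclassical limit of a CGL extension defined over a ring of \emph{Laurent polynomials}. The quantization is unique up to rescaling of the generators. Existence was previously known for extensions that are both symmetric and integral.

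The construction also shows that local nilpotence, one of the axioms of a Poisson CGL extension, can always be achieved by a triangular change of variables. Hence all Poisson polynomial algebras in the class of Goodearl and Launois are semiclassical limits of CGL extensions.
\end{abstract}

\section{Introduction}

In \cite{gl}, K. Goodearl and S. Launois singled out a class of Poisson polynomial algebras with a torus action, and showed that they behave much like the quantum algebras studied by Cauchon \cite{cauchon} and by Goodearl and Letzter \cite{glet}. Goodearl and Yakimov \cite{gy-ufd,gy-q,gy-p} developed the two theories side by side, as the theories of Poisson CGL extensions and of CGL extensions. The basic examples are the classical and quantum coordinate rings of Schubert cells.

Passing to the semiclassical limit leads from the quantum class to the Poisson class. The quantization problem (cf.\ \cite{goodearl,mi,myung-oh}) asks whether one can always go back. Kontsevich's theorem \cite{kontsevich} supplies a deformation over formal power series, whereas a CGL extension has polynomial relations, locally nilpotent skew derivations and parameters that can be specialized. We shall see that the problem nevertheless always has a solution.

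Let $k$ be a field of characteristic $0$ and $X$ a free abelian group of finite rank. If $h:X\to k$ is additive and $a$ is a homogeneous element of an $X$-graded algebra, we write $h(a)$ for $h(\deg a)$. Let $R=k[x_1,\ldots,x_N]$ be graded by $\deg x_l=\chi_l\in X$, and put $R_l=k[x_1,\ldots,x_l]$. A Poisson bracket of degree $0$ makes $R$ a \emph{Poisson tower} if we are given additive maps $h_1,\ldots,h_N:X\to k$ such that, for all homogeneous $a\in R_{l-1}$,
\[
\{x_l,a\}=h_l(a)\,a\,x_l+\delta_l(a),\qquad \delta_l(a)\in R_{l-1},\qquad \lambda_l:=h_l(\chi_l)\neq0 .
\]
These are the algebras of \cite{gl}, with the torus action written as a grading. A tower is a \emph{Poisson CGL extension} if all the derivations $\delta_l$ are locally nilpotent.

Fix a finitely generated additive subgroup $\Lambda\subset k$ containing the values of all the $h_l$. Its group algebra $L$, with basis $q^\lambda$ $(\lambda\in\Lambda)$, is a Laurent polynomial ring. Let $K$ be the fraction field of $L$. An additive map $h:X\to\Lambda$ defines an automorphism $\sigma_h(a)=q^{h(a)}a$ of any $X$-graded $L$-algebra.

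By a \emph{quantization} of a Poisson CGL extension $R$ we mean an iterated Ore extension
\[
A=L[x_1][x_2;\sigma_{h_2},D_2]\cdots[x_N;\sigma_{h_N},D_N],\qquad x_la=\sigma_{h_l}(a)x_l+D_l(a),
\]
graded by $\deg x_l=\chi_l$, with two properties:
\begin{itemize}
\item each $D_l$ is locally nilpotent, and $D_l=0$ whenever $\delta_l=0$;
\item after the substitution $q^\lambda=e^{\lambda\hbar}$ we have $D_l(x_j)=\hbar\,\delta_l(x_j)+O(\hbar^2)$ for $j<l$, in the basis of ordered monomials.
\end{itemize}
Then $A\otimes_LK$ is a CGL extension, and $R$ is the semiclassical limit of $A$. Our main result is

\begin{theorem}\label{t-main}
Every Poisson CGL extension has a quantization.
\end{theorem}

If the $h_l$ take integer values (the \emph{integral} case), we may take $L=k[q^{\pm1}]$. Y. Mi \cite{mi} proved existence and uniqueness for integral extensions that are also \emph{symmetric}, which requires $\delta_l(x_j)\in k[x_{j+1},\ldots,x_{l-1}]$. Myung and Oh \cite{myung-oh} gave sufficient conditions for quantizing an iterated Poisson--Ore extension. To our knowledge, the problem was open without either of Mi's two hypotheses.

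Here is an example that is not symmetric for any ordering of its generators. Take $(x_1,\ldots,x_4)=(z,y,x,t)$, put $w=xy-z^2$, and let
\begin{gather*}
\{y,z\}=\{x,z\}=0,\qquad \{x,y\}=-xy+z^2,\\
\{t,z\}=\tfrac12zt+wy,\qquad \{t,y\}=-yt,\qquad \{t,x\}=2xt+2wz .
\end{gather*}
In this case $\delta_4=w(y\partial_z+2z\partial_x)$ is Nagata's derivation.

Uniqueness also holds in general.

\begin{theorem}\label{t-unique}
Any two quantizations of a Poisson CGL extension become isomorphic over $K$, by a map that multiplies each $x_l$ by a scalar.
\end{theorem}

Our next result involves only Poisson algebras, although we obtain it from the quantum construction.

\begin{theorem}\label{t-nil}
Let $R$ be a Poisson tower. There are elements $r_l\in R_{l-1}$ of degree $\chi_l$ such that $R$ is a Poisson CGL extension with respect to the generators $x_l-r_l$ and the same maps $h_l$.
\end{theorem}

Combining this with Theorem \ref{t-main}, we get

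\begin{corollary}
Every Poisson tower is isomorphic to the semiclassical limit of a CGL extension defined over $L$.
\end{corollary}

For $k=\mathbb{C}$ the substitution $q^\lambda=e^{\lambda\hbar}$ makes sense for every complex number $\hbar$. This gives

\begin{corollary}
A complex Poisson tower has an associative deformation in the direction of its bracket for which the product of two polynomials is a polynomial with coefficients entire in $\hbar$. For all $\hbar$ outside a countable set, the deformed algebra is a CGL extension over $\mathbb{C}$.
\end{corollary}

We make no claim about iterated Poisson--Ore extensions without a torus action, and some hypothesis is necessary. For instance, the bracket $\{x,y\}=y^2x$ is not the limit of any $L[y][x;\sigma,D]$, because every $L$-automorphism of $L[y]$ is affine.

The proof attaches to each nonzero $\delta_l$ the exponent of its leading term. This exponent satisfies a linear condition, and we call the solutions of that condition \emph{roots}. The main step, Theorem \ref{t-roots}, constructs a locally nilpotent skew derivation of the quantum algebra for every root.

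Several ingredients come from earlier work. We use Cauchon's deleting derivations homomorphism \cite{cauchon}. The normal elements $y_B$ below, and the fact that the skew derivations become inner once these are inverted, go back to Goodearl and Yakimov \cite{gy-ufd}. Mi \cite{mi} also builds the quantization one generator at a time. Our vectors $\theta_l$ correspond to the smoothable weights of Matviichuk, Pym and Schedler \cite{mps}, which Lu and Matviichuk \cite{lm} used to classify symmetric Poisson CGL extensions.

\section{Facts about Ore extensions}

We work over the local ring $\cO$ of $L$ at the point where all $q^\lambda=1$. If $0\ne\lambda\in\Lambda$, then $q^\lambda$ is not a root of unity, and $(1-q^{j\lambda})/(1-q^\lambda)$ is a unit of $\cO$ for every $j\geq1$. We write $\N=\{0,1,\ldots\}$. The standard basis of $\Z^n$ is $e_1,\ldots,e_n$, and the dual basis is $e_1^*,\ldots,e_n^*$.

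\subsection{Leading exponents}

Let $\Omega$ be a skew form on $\Z^n$ with values in $\Lambda$. Let $A$ be an iterated Ore extension of $\cO$ with relations
\[
x_lx_j=q^{\Omega(e_l,e_j)}x_jx_l+(\text{a polynomial in }x_1,\ldots,x_{l-1}),\qquad j<l\le n.
\]
It is a noetherian domain with basis $x^\nu=x_1^{\nu_1}\cdots x_n^{\nu_n}$. Order $\Z^n$ lexicographically, comparing the \emph{last} coordinates first. For $a\neq0$, let $\ell(a)$ be the largest exponent occurring in $a$. We call $a$ \emph{monic} if the coefficient of $x^{\ell(a)}$ is a unit of $\cO$. We have $\ell(ab)=\ell(a)+\ell(b)$, and the leading term of $ab$ is $q^{\Omega(\ell(a),\ell(b))}$ times that of $ba$.

Suppose that $A$ is graded by a lattice, with the $x_j$ homogeneous. Let $F$ be the graded ring of fractions, obtained by inverting all nonzero homogeneous elements. It is a domain containing $K$. The function $\ell$ and the notion of a monic element extend to $F$. A homogeneous element $a$ has the same degree as $x^{\ell(a)}$.

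\subsection{Inner derivations}\label{ss-inner}

Let $h$ be an additive map from the grading lattice to $\Lambda$. For $d\in F$, the formula
\[
D_d(a)=da-\sigma_h(a)d
\]
defines a $\sigma_h$-derivation of $F$, that is, $D_d(ab)=D_d(a)b+\sigma_h(a)D_d(b)$.

Assume that $d\ne0$ is homogeneous and $\lambda=h(d)\neq0$. The automorphism $\varphi(a)=d^{-1}\sigma_h(a)d$ preserves degrees, and $\varphi(d)=q^\lambda d$. Since $D_d=d(1-\varphi)$, we get
\[
D_d^{\,j}=d^{\,j}\prod_{i=0}^{j-1}(1-q^{i\lambda}\varphi).
\]
We say that $a$ has \emph{$d$-weight} $i$ if $\varphi(a)=q^{-i\lambda}a$, and we denote by $F_{\geq j}$ the span of the elements of integer $d$-weight at least $j$. Weights add under multiplication. The weight components of a homogeneous element are homogeneous of the same degree. The last formula shows that
\begin{equation}\label{e-nil}
D_d\text{ is nilpotent on }a\iff a\in F_{\geq0}.
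\end{equation}
In particular, local nilpotence can be checked on generators.

\subsection{Deleting derivations}\label{ss-cauchon}

Let $A=A'[x;\sigma,(1-Q)\partial]$, where $Q=q^\lambda\neq1$, $\sigma\partial=Q\partial\sigma$, and $\partial$ is a locally nilpotent $\sigma$-derivation of $A'$. By \cite[Section 2]{cauchon}, the powers of $x$ form an Ore set, and the map
\[
\Theta(a)=\sum_{j\geq0}\frac{1}{[j]_Q!}\,\partial^j\sigma^{-j}(a)\,x^{-j},\qquad [j]_Q!=\prod_{i=1}^j\frac{1-Q^i}{1-Q},
\]
extends to an isomorphism $A'[z^{\pm1};\sigma]\to A[x^{-1}]$ sending $z$ to $x$. Cauchon works over a field, which we take to be $K$. The statement holds over $\cO$ as well: the coefficients of $\Theta$ lie in $\cO$, and surjectivity follows by induction on the order of nilpotence of $\partial$ on $a$. Note also that $A[x^{-1}]=\bigoplus_{j\in\Z}A'x^j$.

\section{Roots for standard algebras}

We define \emph{standard algebras} of length $n$ by recursion, starting with $\cO$ for $n=0$. A standard algebra $A$ has the form considered above. Some of its indices $l\le n$ are called \emph{active}, and each of these carries a vector $\theta_l\in-e_l+\Z^{l-1}$. The algebra is graded by the lattice
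\[
X_n=\Z^n/\langle\theta_l: l\text{ active}\rangle,\qquad \deg x_j=e_j .
\]
Given such an algebra, we use the following terms.

\begin{itemize}
\item A \emph{character} is an additive map $\Z^n\to\Lambda$ vanishing on all the $\theta_l$.
\item A \emph{root} is a pair $(m,\lambda)$ with $m\in\Z^n$ and $0\neq\lambda\in\Lambda$, such that $m_p=-1$ for one index $p$, the other coordinates of $m$ are nonnegative, and
\[
h=\Omega(m,\cdot)-\lambda e_p^*
\]
is a character. We call $p$ the \emph{pole} and $h$ the character of the root. Observe that $h(m)=\lambda$.
\item A \emph{root element} for $(m,\lambda)$ is a monic homogeneous $d\in F$ with $\ell(d)=m$, such that $\partial=(1-q^\lambda)^{-1}D_d$ preserves $A$ and is locally nilpotent on $A$. Here $D_d$ is formed with the character of the root.
\end{itemize}

The standard algebras of length $n+1$ are of two kinds. The first kind is $A[x_{n+1};\sigma_h]$ for any character $h$, and then $n+1$ is not active. The second is $A[x_{n+1};\sigma_h,D_d]$, where $d$ is a root element and $h$ is the character of its root. In that case $n+1$ is active, and we put
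\[
\theta_{n+1}=m-e_{n+1},\qquad \lambda_{n+1}=\lambda,\qquad p_{n+1}=p.
\]
For both kinds we put $h_{n+1}=h$, so that $\Omega(e_{n+1},e_j)=h_{n+1}(e_j)$ for $j\le n$.

Fix a standard algebra $A$ of length $n$. For every active $l$ and every $\nu\in\Z^n$,
\begin{equation}\label{e-theta}
\Omega(\theta_l,\nu)=\lambda_l(\nu_{p_l}-\nu_l).
\end{equation}
Indeed, take $\nu=e_j$. For $j<l$ this is the definition of the character $h_l$. For $j=l$ both sides are $-\lambda_l$. For $j>l$ it says that $h_j(\theta_l)=0$. It follows that the character condition in the definition of a root is equivalent to
\begin{equation}\label{e-root}
\lambda_l(m_l-m_{p_l})=\lambda\,(\theta_l)_p\qquad\text{for all active }l .
\end{equation}

Join each active $l$ to $p_l<l$ by an edge. This gives a forest on $\{1,\ldots,n\}$, whose components we call \emph{blocks}. By (\ref{e-theta}), the map $\Omega(\nu,\cdot)$ is a character exactly when $\nu$ is constant on blocks. Let $\one_B\in\Z^n$ be the indicator of a block $B$, and put $\tau_B=\Omega(\one_B,\cdot)$.

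For the rest of this section we assume the following property, which will be proved in Theorem \ref{t-roots}.

\begin{quote}
(P) For each block $B$ there is a monic homogeneous $y_B\in A$ such that $\ell(y_B)=\one_B$, $\ y_Ba=\sigma_{\tau_B}(a)y_B$ for all $a$, and $A/y_BA$ is a domain.
\end{quote}

\begin{lemma}\label{l-basic}
Let $d$ be a root element whose pole lies in the block $B$. Put $y=y_B$, $c=yd$ and $g=h+\tau_B$.
\begin{enumerate}
\item[(i)] The element $y$ has $d$-weight $1$. The elements $c$ and $y_C$, $C\neq B$, have $d$-weight $0$.
\item[(ii)] We have $c\in A\setminus yA$, and $ca-\sigma_g(a)c\in(1-q^\lambda)yA$ for all $a\in A$.
\item[(iii)] $A\cap F_{\geq j}=y^jA$ for all $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any block $C$ we have $dy_C=q^{\Omega(m,\one_C)}y_Cd$. Hence $y_C$ has weight $(\one_C)_p$. Since $d$ has weight $-1$, this proves (i).

Now $\partial(y)=-q^{-\lambda}dy$, so $c\in A$. The $p$-th coordinate of $\ell(c)$ is $0$, so $c\notin yA$. Finally $ca-\sigma_g(a)c=yD_d(a)$, which proves (ii).

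By (i) and (\ref{e-nil}), for (iii) it is enough to show $A\cap F_{\geq1}\subset yA$. If $a\in A\setminus yA$ and $j\geq1$, then
\[
D_d(y^{-j}a)=y^{-j-1}(\kappa\,ca+ya')
\]
with $0\neq\kappa\in\cO$ and $a'\in A$. The element in parentheses is again outside $yA$, because $A/yA$ is a domain. So $D_d$ is not nilpotent on $y^{-1}a$, and therefore $a\notin F_{\geq1}$.
\end{proof}

\begin{lemma}\label{l-powers}
In the same notation, let $j\geq1$ and let $C\neq B$ be a block. Then $y_Cd$ is a root element for $(m+\one_C,\lambda)$, and $y^{-1}c^j$ is a root element for $(j(m+\one_B)-\one_B,\,j\lambda)$.
\end{lemma}

\begin{proof}
Both pairs are roots with pole $p$, by (\ref{e-root}). Replacing $d$ by $y_Cd$ leaves $\varphi$ unchanged and replaces $\partial$ by $y_C\partial$. This gives the first assertion.

For the second, note that $\varphi(a)=c^{-1}\sigma_g(a)c$ and $\sigma_g(c)=c$. Thus the automorphism attached to $y^{-1}c^j$ is $\varphi^j$, and nilpotence on $A$ follows from (\ref{e-nil}). By Lemma \ref{l-basic}(ii),
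\[
c^ja-\sigma_{jg}(a)c^j\in(1-q^\lambda)yA=(1-q^{j\lambda})yA .
\]
Hence the new operator $\partial$ preserves $A$.
\end{proof}

Let $A^{\rm loc}\subset F$ be the $\cO$-algebra obtained from $A$ by inverting all the $y_B$.

\begin{lemma}\label{l-split}
Let $s\in A^{\rm loc}$ be homogeneous, and let $h$ be a character with $h(s)=0$. Suppose that $D_s(A)\subset A$. Then $s=r+Z$, where $r\in A$ and $Z\in A^{\rm loc}$ have the same degree as $s$, and $D_Z=0$.
\end{lemma}

\begin{proof}
Let $M=\ell(s)$ and $f=\Omega(M,\cdot)-h$, so that $f(M)=0$. If $f(e_j)\neq0$, then $\ell(D_s(x_j))=M+e_j$, and hence $M+e_j\in\N^n$.

Suppose $f\neq0$. If some $M_j$ were negative, then $f$ would be a multiple of $e_j^*$, contrary to $f(M)=0$. So $M\in\N^n$, and we cancel the leading term of $s$ by subtracting an $\cO$-multiple of $x^M\in A$.

Suppose $f=0$. Then $M$ has a constant value $M_B$ on each block. We cancel the leading term by subtracting an $\cO$-multiple $Z$ of $\prod y_B^{M_B}$, and $D_Z=0$.

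Both steps preserve the hypotheses and lower $\ell(s)$. The second step occurs at most once. Indeed, two such exponents differ by a combination of the $\theta_l$ lying in the kernel of $\Omega$, and the functionals (\ref{e-theta}) are linearly independent. Since $\N^n$ is well ordered, the process ends with $s=0$.
\end{proof}

\section{Root elements for standard algebras}

\begin{theorem}\label{t-roots}
Let $A$ be a standard algebra.
\begin{enumerate}
\item[(a)] Property {\rm(P)} holds.
\item[(b)] Every root has a root element.
\item[(c)] If $(m,\lambda)$ is a root, then $\lambda\in\Z\lambda_j$ for every active $j$ in the block of its pole.
\end{enumerate}
\end{theorem}

The proof is by induction on the length $n$, the case $n=0$ being empty. Write $A=A'[x;\sigma_n,D_n]$ with $x=x_n$ and $\sigma_n=\sigma_{h_n}$, and let $F'$ be the graded ring of fractions of $A'$.

If $n$ is active, then $D_n=D_v$ for a root element $v\in F'$. In this case $B'$ denotes the block of $p_n$ in $A'$, and we put $y'=y_{B'}$ and $c_n=y'v$. If $n$ is not active, we put $v=0$. In both cases the homogeneous element $\tx=x-v$ satisfies
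\[
\tx\,a=\sigma_n(a)\,\tx\qquad(a\in F').
\]

\begin{proof}[Proof of Theorem \ref{t-roots}(a)]
Let $B$ be a block of $A$ not containing $n$. By Lemma \ref{l-basic}(i), $D_n(y_B)=0$. So $y_B$ commutes with $x$ as required, and $A/y_BA$ is an Ore extension of the domain $A'/y_BA'$. If $n$ is not active, the remaining block is $\{n\}$, and we take $y_{\{n\}}=x$.

If $n$ is active, the remaining block is $B=B'\cup\{n\}$. Put
\[
y_B=y'\tx=y'x-c_n .
\]
This element commutes up to a power of $q$ with $\tx$ and with every homogeneous element of $F'$. By comparing leading terms, the powers are given by the character $\tau_B$. As $\tx$ and $v$ have the same degree, the same rule holds for $x=\tx+v$.

Since $D_n(c_n)=0$, the formula of Section \ref{ss-cauchon} gives $\Theta(y')=y'-c_nx^{-1}$. Thus $y_B=\Theta(y')x$, and
\[
A[x^{-1}]/(y_B)\cong(A'/y'A')[z^{\pm1};\sigma_n]
\]
is a domain. To see that $A/y_BA$ embeds in it, suppose $bx=ay_B$ with $b\in A$ and $a=\sum_{i\ge0} a_ix^i$. The coefficient of $x^0$ in $ay_B$ is $-a_0c_n$, so $a_0=0$. Then $ay_B\in Ay_Bx$, and hence $b\in Ay_B$.
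\end{proof}

Now fix a root $(m,\lambda)$ of $A$, with pole $p$ and character $h$. Write $m=(m',\mu)$ with $\mu=m_n$. We distinguish three cases.

\begin{lemma}\label{l-last}
Statements (b) and (c) hold if $p=n$.
\end{lemma}

\begin{proof}
By (\ref{e-root}), the vector $m'\in\N^{n-1}$ is constant on the blocks of $A'$. Let $Y\in A'$ be the corresponding product of the normal elements of $A'$, and put $d=Y\tx^{-1}$. Then $D_d$ vanishes on $F'$. Since $h(e_n)+h_n(m')=-\lambda$, we find
\[
D_d(x)=D_d(\tx)=(1-q^{-\lambda})Y .
\]
So $d$ is a root element. If $n$ is active, (\ref{e-root}) with $l=n$ gives $\lambda=(1+m_{p_n})\lambda_n$, and (c) follows from (c) for the root of $v$. If $n$ is not active, (c) is vacuous.
\end{proof}

From now on $p<n$, so that $\mu\geq0$. Then $(m',\lambda)$ is a root of $A'$ with character $h'=h-\mu h_n$. By induction it has a root element $u$. We write $D'=(1-q^\lambda)\partial'$ for the $\sigma_{h'}$-derivation $D_u$.

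We have $h(e_n)=\Omega(m,e_n)=-h_n(u)$. If $n$ is active, then also $h(e_n)=h(v)=h'(v)+\mu\lambda_n$. Thus
\begin{equation}\label{e-mu}
h(e_n)+h_n(u)=0,\qquad\text{and}\quad h'(v)+h_n(u)=-\mu\lambda_n\quad\text{if $n$ is active}.
\end{equation}
For the element $d=u\tx^\mu$, the first identity gives
\begin{equation}\label{e-first}
\partial(\tx)=0,\qquad \partial(a)=\partial'(\sigma_n^\mu a)\,\tx^\mu\quad(a\in F').
\end{equation}

\begin{lemma}\label{l-other}
Statements (b) and (c) hold if $p$ and $n$ lie in different blocks.
\end{lemma}

\begin{proof}
Statement (c) is inherited from $(m',\lambda)$. If $n$ is not active, then (\ref{e-first}) shows that $ux^\mu$ is a root element. So let $n$ be active.

Write $u=y^{-1}c$ as in Lemma \ref{l-basic}. The elements $y$ and $y'$ belong to different blocks. By Lemma \ref{l-basic}(i) and (\ref{e-nil}), $D_n$ is nilpotent on $u$, and $D'$ is nilpotent on $v$. In the rest of this proof, weight means $v$-weight. Decompose
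\[
u=u_\alpha+u_{\alpha+1}+\cdots+u_\beta,\qquad 0\le\alpha\le\beta,\quad u_\alpha\ne0,\ u_\beta\neq0,
\]
where $u_i$ has weight $i$. The weight condition says that $vu_i=q^{h_n(u)+i\lambda_n}u_iv$. Let $D'_i(a)=u_ia-\sigma_{h'}(a)u_i$ be the component of $D'$ that raises weights by $i$. By (\ref{e-mu}),
\begin{equation}\label{e-extreme}
D'_i(u_i^jv)=\bigl(1-q^{\,j\lambda-(\mu-i)\lambda_n}\bigr)\,u_i^{j+1}v .
\end{equation}
For $i=\alpha$ and $i=\beta$, the element $(D'_i)^j(v)$ is the component of $(D')^j(v)$ of weight $ij-1$, so it vanishes for large $j$. Therefore
\[
(\mu-\alpha)\lambda_n\in\N\lambda\qquad\text{and}\qquad(\mu-\beta)\lambda_n\in\N\lambda .
\]
It follows that $\mu-\alpha$ and $\mu-\beta$ cannot have strictly opposite signs. So $\mu\le\alpha$ or $\mu\geq\beta$.

\emph{Suppose $\mu\leq\alpha$.} Take $d=u\tx^\mu$. For $a\in A'$, all weights of $\partial'(a)$ are at least $\mu$. So $\partial'(a)\in A'y'^{\mu}$ by Lemma \ref{l-basic}(iii). All weights of $\partial'(v)$ are at least $\mu$ too, because $D'_\mu(v)=0$ by (\ref{e-extreme}). Since $y'\partial'(v)\in A'$, the same lemma gives $\partial'(v)\in A'y'^\mu$.

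Now $y'^\mu\tx^\mu$ equals $(y'\tx)^\mu\in A$ up to a power of $q$. Hence (\ref{e-first}) shows that $\partial$ maps $A'$ and $x=\tx+v$ into $A$. It also shows that $\partial$ is nilpotent on $A'$, on $v$ and on $\tx$. Thus $d$ is a root element.

\emph{Suppose $\mu\geq\beta$.} Since $y$ has weight $0$, we have $\Theta(y)=y$ and $D_n^{\mu+1}(c)=0$. Hence
\[
d=y^{-1}\Theta(c)\,x^\mu\in y^{-1}A .
\]
This element is monic and homogeneous, with $\ell(d)=m$. The computation leading to (\ref{e-first}), carried out in $A'[z^{\pm1};\sigma_n]$ and transported by $\Theta$, gives
\[
\partial(x)=0,\qquad\partial(\Theta(a))=\Theta(\partial'\sigma_n^\mu a)\,x^\mu\quad(a\in A').
\]
So $\partial$ preserves $A[x^{-1}]$ and is locally nilpotent on it.

It remains to see that $\partial$ preserves $A$. For $a\in A$, put $b=y\,\partial(a)\in A[x^{-1}]$. Since $yd\in A$, we have $(1-q^\lambda)b\in A$, and hence $b\in A$. Moreover $bx^j\in yA$ for large $j$. As $A/yA$ is a domain and $x\notin yA$, we get $b\in yA$. Thus $\partial(a)\in A$.
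\end{proof}

\begin{lemma}\label{l-same}
Statements (b) and (c) hold if $p<n$ and $p$ lies in the block $B$ of $n$.
\end{lemma}

\begin{proof}
Here $n$ is active and $p\in B'=B\setminus\{n\}$. Put $c=y'u$, $g=h'+\tau_{B'}$ and $g_n=h_n+\tau_{B'}$. By Lemma \ref{l-basic}(ii), in the domain $A'/y'A'$ we have
\[
0\neq cc_n=q^{g(c_n)}c_nc=q^{g(c_n)+g_n(c)}cc_n .
\]
So $g(c_n)+g_n(c)=0$. On the other hand, the definition of the characters $h'$ and $h_n$ gives
\begin{align*}
g(c_n)&=h'(v)+h'(y')-h_n(y')-\lambda_n,\\
g_n(c)&=h_n(u)+h_n(y')-h'(y')-\lambda .
\end{align*}
Adding these and using (\ref{e-mu}), we obtain
\begin{equation}\label{e-opposite}
\lambda=-(\mu+1)\lambda_n .
\end{equation}
Statement (c) now follows from (c) for the root of $v$.

\emph{Suppose $\mu=0$.} Then $\lambda=-\lambda_n$, $h'=h$ on $\Z^{n-1}$, and $h(v)+h_n(u)=0$. Put
\[
s=\partial'(v)=\frac{uv-q^{h(v)}vu}{1-q^\lambda}\in(A')^{\rm loc}.
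\]
For $a\in A'$, move $u$ and $v$ to the right in the product $sa$. The terms linear in $u$ cancel, and the terms linear in $v$ cancel because $h(v)+h_n(u)=0$. What remains is
\[
sa-\sigma_h\sigma_n(a)\,s=\bigl(\partial'D_n-q^{h(v)}D_n\partial'\bigr)(a)\in A'.
\]
Also $(h+h_n)(s)=\lambda+\lambda_n=0$. By Lemma \ref{l-split}, we can write $s=r+Z$ with $r\in A'$ and $Za=\sigma_h\sigma_n(a)Z$ for all $a\in F'$. Put
\[
d=u+q^{\lambda}Z\,\tx^{-1}.
\]
This element is monic and homogeneous, with $\ell(d)=m$. On $F'$ we have $\partial=\partial'$. By (\ref{e-mu}),
\[
D_d(\tx)=q^\lambda(1-q^{\lambda_n})Z=-(1-q^\lambda)Z .
\]
Therefore $\partial(x)=s-Z=r\in A'$, and $d$ is a root element.

\emph{Suppose $\mu>0$.} We reduce to the previous case by means of Lemma \ref{l-powers}. First we claim that
\begin{equation}\label{e-div}
\lambda_n(\theta_l)_p/\lambda_l\in\Z\qquad\text{for all active }l\le n .
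\end{equation}
This is clear for $l=n$. For $l<n$, consider the function $j\mapsto\lambda_n(\theta_l)_j/\lambda_l$ on $B'$. Its value at $p_n$ is an integer, by (\ref{e-root}) for the root of $v$. For an active $j\in B'$, two applications of (\ref{e-theta}) give
\[
\lambda_j\bigl((\theta_l)_{p_j}-(\theta_l)_j\bigr)=\Omega(\theta_j,\theta_l)=-\Omega(\theta_l,\theta_j)\in\Z\lambda_l .
\]
Since $\lambda_n\in\Z\lambda_j$ by induction, the function changes by an integer along every edge of $B'$. This proves (\ref{e-div}).

Let $n_C\geq0$ be the least coordinate of $m$ on a block $C\neq B$, and put
\[
\gamma=m+\one_B-\sum_{C\neq B}n_C\one_C\in\N^n .
\]
By (\ref{e-root}), (\ref{e-opposite}) and (\ref{e-div}), each difference $\gamma_l-\gamma_{p_l}$ is divisible by $\mu+1$. Moreover $\gamma$ has a zero coordinate in every block. Hence $\gamma=(\mu+1)\gamma^0$ with $\gamma^0\in\N^n$.

The vector $m^0=\gamma^0-\one_B$ has $m^0_p=-1$ and $m^0_n=0$. Its other coordinates are nonnegative, because $\gamma$ is positive on $B\setminus\{p\}$. Dividing (\ref{e-root}) by $\mu+1$ shows that $(m^0,-\lambda_n)$ is a root. It has a root element by the case $\mu=0$, and Lemma \ref{l-powers} produces from it a root element for $(m,\lambda)$.
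\end{proof}

Lemmas \ref{l-last}, \ref{l-other} and \ref{l-same} complete the proof of Theorem \ref{t-roots}.

\section{Semiclassical limits and local nilpotence}

In this section we prove Theorems \ref{t-main} and \ref{t-nil}.

Let $A$ be a standard algebra of length $n$. The substitution $q^\lambda=e^{\lambda\hbar}$ maps $\cO$ to $k[[\hbar]]$. Each nonzero $D_l$ is divisible by $1-q^{\lambda_l}$, so $A$ becomes commutative modulo $\hbar$. The commutator divided by $\hbar$ gives a Poisson bracket on $k[x_1,\ldots,x_n]$. This bracket is $X_n$-graded, and
\[
\{x^\nu,x^\rho\}=\Omega(\nu,\rho)\,x^{\nu+\rho}+\text{lower terms}.
\]
We keep the letters $y_B$, $c$ and $d$ for the images of these elements in $k(x_1,\ldots,x_n)$. As they are monic, their leading exponents do not change. We have $\{y_B,a\}=\tau_B(a)\,y_Ba$.

For a character $h$ and a rational function $r$, define a derivation by
\[
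\delta_r(a)=\{r,a\}-h(a)\,a\,r\qquad(a\text{ homogeneous}).
\]
If $d$ is a root element, then $\delta_d$ is the limit of $\hbar^{-1}D_d$, that is, the reduction of $-\lambda\partial$. So it is a locally nilpotent derivation of the polynomial ring.

Now let $R$ be a Poisson tower. We say that $A$ \emph{lifts} $R_n$ if its limit bracket is that of $R_n$, the map $e_j\mapsto\chi_j$ factors through $X_n\to X$, and the characters $h_l$ of $A$ are induced by those of the tower. Assume this, with $n<N$. Put
\[
h=h_{n+1},\qquad\chi=\chi_{n+1},\qquad\lambda=h(\chi),\qquad\delta=\delta_{n+1}.
\]
The Jacobi identity says that, for homogeneous $a,b\in R_n$,
\begin{equation}\label{e-cocycle}
\delta\{a,b\}=\{\delta a,b\}+\{a,\delta b\}+h(a)\,a\,\delta b-h(b)\,b\,\delta a .
\end{equation}
Every $\delta_r$ satisfies the same linear identity.

\begin{lemma}\label{l-one}
There is at most one root $(m,\lambda)$ with character $h$ such that $x^m$ has degree $\chi$ in $X$.
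\end{lemma}

\begin{proof}
Let $m$ and $\overline m$ be two such exponents, with poles $p$ and $\overline p$. Then
\[
0=\Omega(m,\overline m)+\Omega(\overline m,m)=\lambda(2+\overline m_p+m_{\overline p}),
\]
which forces $p=\overline p$. So $\nu=m-\overline m$ lies in the kernel of $\Omega$ and has degree $0$ in $X$. If $\nu_l$ were its last nonzero coordinate, we would get $\Omega(e_l,\nu)=-\nu_l\,h_l(\chi_l)\neq0$.
\end{proof}

If this root exists, let $d$ be a root element for it, given by Theorem \ref{t-roots}. Otherwise put $d=0$.

\begin{proposition}\label{p-classical}
We have $\delta=\delta_{\kappa d+r}$ for some $\kappa\in k$ and some $r\in R_n$ of degree $\chi$. If $\delta$ is locally nilpotent, then $r=0$.
\end{proposition}

\begin{proof}
Suppose $\delta\neq0$, and let $M$ be the largest of the vectors $\ell(\delta x_j)-e_j$. Then
\[
\delta(x^\nu)=f(\nu)\,x^{M+\nu}+\text{lower terms},
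\]
with $f$ additive and nonzero. Put $\omega=\Omega(M,\cdot)-h$. The leading terms of (\ref{e-cocycle}) give $f(\nu)\omega(\rho)=f(\rho)\omega(\nu)$. Since $\omega(M)=-\lambda\neq0$, the map $f$ is a nonzero multiple of $\omega$. In particular, $M+e_j\in\N^n$ whenever $\omega(e_j)\neq0$.

Thus either $M\in\N^n$, or $M$ has a single negative coordinate $M_p=-1$ and $\omega=\lambda e_p^*$. In the first case we lower $M$ by subtracting a multiple of $\delta_{x^M}$. In the second case $(M,\lambda)$ is the root of Lemma \ref{l-one}, and we lower $M$ by subtracting a multiple of $\delta_d$. The possible values of $M$ form a well ordered set, so we obtain the required expression for $\delta$.

Now let $\delta$ be locally nilpotent, and suppose $r\neq0$. Order the lattice $X_n$. The highest and lowest $X_n$-homogeneous components of $\delta$ are locally nilpotent. But a nonzero component $r'$ of $r$ satisfies $\delta_{r'}(r')=-\lambda r'^2$, so $\delta_{r'}$ is not nilpotent on $r'$. It follows that $\kappa d\neq0$, and that $r$ is $X_n$-homogeneous of the same degree as $d$. We may assume $\kappa=1$. Write $d=c/y$ as in Lemma \ref{l-basic}.

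The operator $E=(\lambda d)^{-1}\delta_d$ preserves degrees and is a derivation of both the product and the bracket. We have $Ed=-d$, $Ey=y$ and $Ec=0$, and hence
\[
\delta_d^{\,j}=(\lambda d)^jE(E-1)\cdots(E-j+1).
\]
So $r=r_0+\cdots+r_\beta$, where $Er_i=ir_i$ and $s=r_\beta\neq0$. The derivation $\delta_{r_i}$ raises the eigenvalue of $E$ by $i$, and $\delta_d$ lowers it by $1$. Therefore the component of $\delta^j(c)$ with eigenvalue $j\beta$ is $\delta_s^{\,j}(c)$. Now
\[
\delta_s(s)=-\lambda s^2,\qquad\delta_s(y)=\lambda sy,\qquad\delta_s(d)=-\delta_d(s)-2\lambda sd=-\lambda(\beta+2)sd .
\]
Hence $\delta_s(s^jc)=-\lambda(j+\beta+1)\,s^{j+1}c$ for all $j\geq0$. So $\delta^j(c)$ never vanishes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-nil}]
Suppose that, after changing the first $n$ generators, we have found a standard algebra $A$ lifting $R_n$. Write $\delta_{n+1}=\delta_{\kappa d+r}$ by Proposition \ref{p-classical}. Replacing $x_{n+1}$ by $x_{n+1}-r$ replaces $\delta_{n+1}$ by the locally nilpotent derivation $\delta_{\kappa d}$. The grading, the subalgebras $R_l$ and the other derivations $\delta_l$ are unchanged.

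If $\kappa d=0$, the standard algebra $A[x_{n+1};\sigma_h]$ lifts $R_{n+1}$. Otherwise $\kappa d$ is a root element, and $A[x_{n+1};\sigma_h,D_{\kappa d}]$ lifts $R_{n+1}$. The theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
If $R$ is a Poisson CGL extension, then $r=0$ at every step of the preceding proof, by Proposition \ref{p-classical}. We obtain a standard algebra lifting $R$ in its original generators. It has all the properties of a quantization, except that it is defined over $\cO$.

To clear denominators, replace $x_l$ by $f_lx_l$ for $l=1,\ldots,N$ in turn, where $f_l\in L$ takes the value $1$ at $q=1$. This multiplies $D_l$ by $f_l$. We can choose $f_l$ so that each new $D_l(x_j)$ is an $L$-linear combination of ordered monomials in the generators already rescaled. The $L$-span of the ordered monomials is then an iterated Ore extension of $L$. Its skew derivations are locally nilpotent and its limit is unchanged, so it is a quantization of $R$.
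\end{proof}

\section{Uniqueness of the quantization}

The proof of Theorem \ref{t-unique} repeats that of Proposition \ref{p-classical} over the field $K$. We give the formulas that change.

\medskip
\begin{proof}[Proof of Theorem \ref{t-unique}]
We compare an arbitrary quantization with the one just constructed. By induction, suppose that the subalgebras generated by $x_1,\ldots,x_n$ have been identified over $K$, by rescaling, with $A\otimes K$, where $A$ is standard and lifts $R_n$. Let $D$ be the next skew derivation of the arbitrary quantization.

If $\delta_{n+1}=0$, then $D=0$ and there is nothing to prove. Otherwise $D\neq0$, and the root of Lemma \ref{l-one} exists. Let $d=y^{-1}c$ be the root element used in our construction. It suffices to show that $D$ is a scalar multiple of $D_d$.

Let $M$ be the largest of the vectors $\ell(Dx_j)-e_j$, and put $\omega=\Omega(M,\cdot)-h$. The term of exponent $M+\nu$ in $D(x^\nu)$ can be written $f(\nu)\,x^Mx^\nu$, the product being taken in the quantum torus defined by $\Omega$. The Leibniz rule gives
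\[
f(\nu+\rho)=f(\nu)+q^{-\omega(\nu)}f(\rho).
\]
The left side is symmetric in $\nu$ and $\rho$, and $\omega\ne0$. So $f$ is a nonzero multiple of $1-q^{-\omega}$. As before, either $M\in\N^n$ or $M=\ell(d)$. Descending induction gives $D=D_{\kappa d+r}$, with $\kappa\in K$ and with $r\in A\otimes K$ of degree $\chi$.

Suppose $r\neq0$. A nonzero $X_n$-homogeneous component $r'$ of $r$ satisfies $D_{r'}(r'^j)=(1-q^{j\lambda})r'^{j+1}$, so $D_{r'}$ is not nilpotent on $r'$. Looking at the extreme components of $D$, we conclude that $\kappa\neq0$ and that $r$ has the same $X_n$-degree as $d$.

By (\ref{e-nil}), $r$ is a sum of elements of nonnegative $d$-weight. Let $s$ be the component of highest weight $\beta$. Then $ds=q^{(\beta+1)\lambda}sd$, and therefore
\[
D_s(s^jc)=\bigl(1-q^{(j+\beta+1)\lambda}\bigr)\,s^{j+1}c\qquad(j\geq0).
\]
The component of $D^j(c)$ of weight $j\beta$ is thus $D_s^{\,j}(c)\neq0$ for every $j$. This contradicts the local nilpotence of $D$. Hence $r=0$ and $D=\kappa D_d$.
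\end{proof}

\end{document}
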